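\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Lie}{\mathcal L}

\title{Exact Gravitoelectromagnetism in (Anti) de Sitter Spacetime\\ and its Mass Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all local, gauge invariant fields that are linear in a gravitational perturbation of four-dimensional (anti) de Sitter spacetime and obey Maxwell or Proca equations exactly. They exist if and only if the squared mass is $-n(n+1)\Lambda/3$ with $n=0,1,2,\dots$. We list them at every differential order, show that the least order is $n+2$, and give their equations with matter sources. On a general Einstein background, Maxwell fields of second order exist only for constant curvature, pp-waves and Siklos waves. Around a Schwarzschild--(anti) de Sitter black hole there is no such Maxwell field of any order.
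\end{abstract}

\section{Introduction}

General relativity ties the geometry of spacetime to its matter content through
\begin{equation}
G_{ab}+\Lambda g_{ab}=8\pi G\,T_{ab}.
\end{equation}
The accelerated expansion of the Universe points to $\Lambda>0$ \cite{Riess}, so the natural background for weak fields is de Sitter rather than Minkowski spacetime.

For $\Lambda=0$, weak fields can be described by Maxwell-type equations, a description called gravitoelectromagnetism (GEM) \cite{Mashhoon}. De Matos \cite{deMatos} proposed that for $\Lambda\ne0$ these become Maxwell--Proca equations, with mass terms of size $2\Lambda/3$. His equations are derived in one gauge and are asserted only at the origin of one chart. This leaves open which equations of that type hold exactly.

Two relevant constructions are known. Contracting the linearized curvature with a conformal Killing--Yano tensor gives a Maxwell field \cite{Penrose,Jezierski,AT1}, and ladder operators shift the mass or spin of free fields in (anti) de Sitter spacetime \cite{CHK,CostaHansen,LSS}. These produce examples. Here we solve the classification problem, with no assumption of covariance and no bound on the number of derivatives. The allowed squared masses are
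\begin{equation}\label{spectrum}
\mu=-\frac{\Lambda}{3}\,n(n+1),\qquad n=0,1,2,\dots
\end{equation}

In section 2 we collect the flat space facts that we need. In section 3 we define a GEM system and show that the systems of bounded order form a finite-dimensional space. In section 4 we classify them in (anti) de Sitter spacetime (Theorem \ref{main}), and in section 5 we write the simplest ones with their sources. In section 6 we determine which other backgrounds admit exact Maxwell equations at second order (Theorem \ref{backgrounds}), and we exclude spherical black holes at all orders (Theorem \ref{bh}). Section 7 compares the results with earlier work.

\section{Gravitoelectromagnetism in flat spacetime}

We use $c=1$, signature $(-+++)$ and $\lambda=\Lambda/3$. Fields are complex unless stated otherwise. Let $h$ be a perturbation of an Einstein metric $g$, and let $\cE h$ be the linearization of $G_{ab}+\Lambda g_{ab}$, so that $\cE h=8\pi GT$. We write $u\approx v$ when $u-v$ is a linear differential operator applied to $\cE h$, that is, when $u$ and $v$ differ by local matter terms. The two chiral halves of the linearized Weyl tensor are $\psi_{ABCD}$ and $\tilde\psi_{A'B'C'D'}$. The Weyl spinor of the background is $\Psi_{ABCD}$.

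In flat spacetime and harmonic gauge, the components $\bar h_{a0}$ of the trace-reversed perturbation obey Maxwell's equations. The resulting fields change under the residual gauge transformations. To describe gauge invariant fields we use three standard facts.

\begin{enumerate}
\item[(a)] In constant curvature, a linear differential operator that annihilates every $\Lie_\zeta g$ factors through the linearized curvature \cite{Calabi}. Up to $\approx$ it therefore acts on $\psi$ and $\tilde\psi$. These obey $\nabla^{AA'}\psi_{ABCD}\approx0$ and the conjugate equation.

\item[(b)] The derivatives of $\psi$ left free by this equation are the totally symmetrized ones \cite[\S5.10]{PR}. In flat spacetime they are detected by plane waves. Take a complex null covector $p_{AA'}=\pi_A\tilde\pi_{A'}$ and put $m_{AA'}=\pi_A\tilde o_{A'}$, with $\tilde o^{A'}\tilde\pi_{A'}$ a suitable non-zero constant. Then
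\begin{equation}\label{wave}
h_{ab}=m_am_b\,e^{p\cdot x}\quad\text{has}\quad \cE h=0,\quad \psi_{ABCD}=\pi_A\pi_B\pi_C\pi_D\,e^{p\cdot x},\quad\tilde\psi=0 .
\end{equation}
Thus, up to $\approx$, linear forms in the $j$-th derivatives of $\psi$ correspond one to one to polynomials of bidegree $(j+4,j)$ in $(\pi,\tilde\pi)$.

\item[(c)] If $t_{ab}$ is a symmetric, conserved, homogeneous polynomial tensor in flat spacetime, then $\cE h=t$ has a homogeneous polynomial solution. Indeed, set $h_{0a}=0$. The constraints at $x^0=0$ reduce to Poisson equations, the evolution equations fix the higher time derivatives, and conservation propagates the constraints.
\end{enumerate}

\section{General covariance and gauge invariant fields}

Let $g$ be an Einstein metric on a connected open set. A \emph{GEM system of squared mass $\mu$} is a linear differential operator $\cD$ with smooth coefficients that annihilates every $\Lie_\zeta g$ and has the following property. For $\mu\neq0$ it gives a one-form $A=\cD h$, and we put $F=dA$. For $\mu=0$ it gives a two-form $F=\cD h$. In both cases
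\begin{equation}\label{def}
dF\approx0,\qquad \nabla^aF_{ab}\approx\mu A_b .
\end{equation}
We identify systems that agree up to $\approx$, and call a system trivial if $\cD h\approx0$. Its \emph{order} is the least order in $h$ of a representative. The coefficients are arbitrary, so they may single out a privileged frame, as in \cite{deMatos}.

We first construct test perturbations. In normal coordinates at a point $x_0$, any homogeneous polynomial solution of the flat equations is the leading Taylor term of some $h$ for which $\cE h$ vanishes to infinite order at $x_0$. To see this, note that the leading term of $\cE h$ is conserved in the flat sense, because $\nabla^a(\cE h)_{ab}=0$. By (c) it can be cancelled by a correction of higher degree. Iteration and Borel's lemma give $h$. Let $h^{(N)}$ be such a perturbation with leading term $m_am_b(p\cdot x)^N/N!$.

Now let $\cD$ have order at most $N$, and put $j=N-2$. Its top-order part, frozen at a point, is gauge invariant in flat spacetime. By (a) and (b),
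\begin{equation}\label{normal}
\cD h\approx\sigma\cdot\nabla^j\psi+\tilde\sigma\cdot\nabla^j\tilde\psi+Bh,\qquad \operatorname{ord}B\le N-1 .
\end{equation}
The first two terms are absent if $N<2$. We regard $\sigma$ and $\tilde\sigma$ as tensor-valued polynomials of bidegrees $(j+4,j)$ and $(j,j+4)$, and call the pair the \emph{symbol}. Since $\cD h^{(N)}(x_0)=\sigma(\pi,\tilde\pi)$, and likewise for $\tilde\sigma$, the symbol depends only on the system. It vanishes exactly when the order can be lowered. In particular, systems of order less than two are trivial.

Equations (\ref{def}) imply that $\nabla^c\nabla_c\cD h$ is, up to $\approx$, algebraic in $\cD h$. The linearized Bianchi identity shows that $\nabla^{AA'}\psi_{ABCD}$ is, up to $\approx$, of first order in $h$. Hence $\nabla^c\nabla_c\nabla^j\psi$ has order at most $N$, up to $\approx$. Apply $\nabla^c\nabla_c$ to (\ref{normal}) and evaluate on $h^{(N+1)}$ at $x_0$. Terms of order at most $N$ vanish there, and the term in $B$ vanishes because $p^2=0$. What remains is
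\begin{equation}\label{transport}
p^c\nabla_c\sigma=0,\qquad\text{and likewise}\qquad p^c\nabla_c\tilde\sigma=0 ,
\end{equation}
where $\nabla$ acts on the coefficients of the polynomial. For $\mu=0$, the same test applied to (\ref{def}) gives
\begin{equation}\label{alg}
p^a\sigma_{ab}=0,\qquad p_{[a}\sigma_{bc]}=0,
\end{equation}
and the same for $\tilde\sigma$.

For every complex covector $q\ne0$, the map $\sigma\mapsto(p\cdot q)\sigma$ is injective. So (\ref{transport}) is a system of finite type \cite{Spencer}: its solutions form a finite-dimensional space, and each is determined by a finite jet at any point. Induction on the order gives the following lemma. This use of symbols follows the theory of symmetry operators \cite{Eastwood,ABB}.

\begin{lemma}\label{finite}
The GEM systems of squared mass $\mu$ and order at most $N$ form a finite-dimensional space $\cH_N(\mu)$, on which the Killing vectors act by Lie derivative. A non-trivial system remains non-trivial, and keeps its order, on every smaller open set.
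\end{lemma}

\section{Linearized gravity in de Sitter spacetime}

Let $g$ have constant curvature, with $\Lambda\ne0$. Both signs of $\Lambda$ are covered by the Poincar\'e chart
\begin{equation}
g=\frac{1}{\lambda z^2}\left(-dz^2+\gamma_{ij}\,dy^idy^j\right),
\end{equation}
where the constant metric $\gamma$ has signature $(+++)$ for $\Lambda>0$ and $(+--)$ for $\Lambda<0$. In this chart we move indices with the flat metric in parentheses. We write $\Delta=\gamma^{ij}\partial_i\partial_j$ and $\Box=-\partial_z^2+\Delta$.

Let $W^a{}_{bcd}$ be the linearized Weyl tensor and put $K^a{}_{bcd}=z^{-1}W^a{}_{bcd}$. The conformal covariance of the Bianchi identity gives
\begin{equation}\label{cotton}
s_{bcd}:=\partial^aK_{abcd}=\frac{8\pi G}{z}\,\nabla_{[c}\Big(T_{d]b}-\tfrac13g_{d]b}T\Big),
\end{equation}
with $T=g^{ab}T_{ab}$. So the chiral halves $K^\pm$ obey the flat spin-2 equations up to $\approx$.

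By (a), a system is an operator on $K^+$ plus an operator on $K^-$. The jets of $K^+$ and $K^-$ are independent, so each part is a system by itself. The two parts are exchanged by complex conjugation, and it suffices to find the space $\cH^+$ of systems built from $K^+$. By (b), such an operator is determined by its values on the plane waves
\begin{equation}\label{Kwave}
K^+=\pi^4e^{p\cdot x},\qquad p\cdot x=\omega z+k_iy^i,\qquad \omega^2=k^ik_i .
\end{equation}
It is a GEM system exactly when it maps all these waves to source-free solutions of (\ref{def}).

By Lemma \ref{finite}, $\cH^+$ is a direct sum of finite-dimensional irreducible representations of the complexified isometry algebra $\mathfrak{so}(5,\mathbb C)$. Denote by $[l_1,l_2]$ the one of highest weight $l_1\ge l_2\ge0$. Its vectors annihilated by the three translations $\partial_i$ form one multiplet of spin $l_2$ under the rotations of $\gamma$. On them the dilatation $z\partial_z+y^i\partial_i$ has eigenvalue $-l_1$. It is therefore enough to find the translation invariant systems of definite dilatation weight.

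On (\ref{Kwave}), such a system gives a finite sum
\begin{equation}\label{ansatz}
e^{p\cdot x}\sum_{j\ge0}z^{j-q}\,a^{(j)}(\pi,\tilde\pi),
\end{equation}
where $a^{(j)}$ has bidegree $(j+4,j)$ and $q$ is a constant. The Lie derivative along the dilatation acts on the components of $K$, $F$ and $A$ as the Euler operator plus $3$, $2$ and $1$, respectively. Hence
\begin{equation}\label{weight}
l_1=q+2\quad(\mu\ne0),\qquad l_1=q+1\quad(\mu=0).
\end{equation}

\subsection*{Non-zero mass}

Write $\mu=-\lambda n(n+1)$, with $n$ complex for the moment. The Proca equation becomes
\[
\partial^aF_{ab}+n(n+1)z^{-2}A_b=0,
\]
and it implies $\partial^b(z^{-2}A_b)=0$. With $\chi=A_z/z$ and $L_n=\Box+n(n+1)z^{-2}$, it is equivalent to
\begin{equation}\label{proca}
L_n\chi=0,\qquad L_nA_i+2\partial_i\chi=0,\qquad \partial^iA_i=z\partial_z\chi-\chi .
\end{equation}

Fix $p$ with $\omega\ne0$ and insert (\ref{ansatz}). Then $\chi$ and the two components of $A_i$ orthogonal to $k$ have the form $e^{p\cdot x}u(z)$, with
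\begin{equation}\label{ode}
u''+2\omega u'=n(n+1)z^{-2}u .
\end{equation}
Here $u$ is a finite sum of powers whose exponents differ by integers. Suppose $u\ne0$. If its highest power is $z^\alpha$, then (\ref{ode}) gives $2\omega\alpha=0$, so $\alpha=0$. Its lowest power is then $z^{-\beta}$ with $\beta$ a non-negative integer, and (\ref{ode}) gives $\beta(\beta+1)=n(n+1)$.

If these three components all vanish, the last equation of (\ref{proca}) gives $A=0$. A polynomial that vanishes for $\omega\neq0$ is zero. So a non-trivial system requires (\ref{spectrum}), and from now on $n\ge1$ is an integer. Since $u$ is fixed by its coefficient of $z^0$, the solutions of the form (\ref{ansatz}) span at most three dimensions for each such $p$.

To construct them we use the Darboux operators
\begin{equation}
Z_n=\Big(\partial_z-\frac nz\Big)\cdots\Big(\partial_z-\frac1z\Big),\qquad Z_0=1 .
\end{equation}
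The factorizations
\begin{align*}
\Big(\partial_z-\frac nz\Big)\Big(\partial_z+\frac nz\Big)&=\partial_z^2-\frac{n(n+1)}{z^2},\\
\Big(\partial_z+\frac nz\Big)\Big(\partial_z-\frac nz\Big)&=\partial_z^2-\frac{n(n-1)}{z^2}
\end{align*}
give $L_nZ_n=Z_n\Box$. For $\Box U=0$ they also give
\begin{equation}\label{ids}
L_n(zZ_{n-1}U)=-2Z_nU,\qquad z\Delta Z_{n-1}U=(z\partial_z+n)Z_nU .
\end{equation}
Now let $\Box V_i=0$ and set
\begin{equation}\label{general}
A_i=Z_nV_i-\frac{z}{n+1}Z_{n-1}\partial_i\partial^jV_j,\qquad A_z=-\frac{z}{n+1}Z_n\partial^jV_j .
\end{equation}
This solves (\ref{proca}). The first equation follows from $L_nZ_n=Z_n\Box$, and the other two follow from (\ref{ids}) with $U=\partial^jV_j$.

For $V_i=v_ie^{p\cdot x}$, the coefficient of $z^{-n}e^{p\cdot x}$ in $A_i$ is $(-1)^n(2n-1)!!\,v_i$. Thus (\ref{general}) supplies three independent solutions, hence all of them. Moreover $v_i$ can be read off from one coefficient of (\ref{ansatz}). It is therefore a polynomial of bidegree $(j+4,j)$, where $j=q-n$. Conversely, every such polynomial defines an operator $K^+\mapsto V$ with constant coefficients and $\Box V\approx0$, and (\ref{general}) turns it into a GEM system.

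Under rotations, the polynomials of bidegree $(j+4,j)$ contain each spin $l=2,\dots,j+2$ once. The index of $v_i$ turns spin $l$ into spins $l-1$, $l$, $l+1$. By (\ref{weight}), $l_1=n+j+2$. This determines $\cH^+$.

The order of (\ref{general}) in $h$ is $n+j+2$ if $k^iv_i=0$ identically. Otherwise it is $n+j+3$, as $A_z$ shows. So the least order is $n+2$, reached exactly when $j=0$ and $k^iv_i=0$. Identify primed and unprimed indices by means of $dz$. The condition then reads $v_{AB}(\pi)\pi^A\tilde\pi^B=0$, which gives
\begin{equation}\label{minimalv}
v_{AB}=\pi_A\pi_B\,w^{CD}\pi_C\pi_D
\end{equation}
with $w$ constant. These form a single spin-1 multiplet. Each $\cH_N(\mu)$ is a subrepresentation, so the systems of least order in $\cH^+$ form $[n+2,1]$.

\subsection*{Zero mass}

Maxwell's equations are conformally invariant, so each component of $F$ obeys (\ref{ode}) with $n=0$. Hence $u$ is constant and $q=j$. The equations then reduce to (\ref{alg}). They say that the two chiral parts of $F$ are $\pi_A\pi_Bf_1$ and $\tilde\pi_{A'}\tilde\pi_{B'}f_2$. Here $f_1$ and $f_2$ are arbitrary polynomials of bidegrees $(j+2,j)$ and $(j+4,j-2)$. Their spins are $1,\dots,j+1$ and $3,\dots,j+1$, and $l_1=j+1$. The order is $j+2$.

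\subsection*{Extension beyond the chart}

All the weights found are integers, so each representation integrates to the connected isometry group. The coefficients of a system, written in terms of symmetrized derivatives of $\psi$, are sections of a homogeneous bundle with connected stabilizer. The rule $\cD(\tau x_0)=\tau\cdot(\tau^{-1}\cD)(x_0)$, for isometries $\tau$, therefore extends $\cD$ to the whole spacetime. The extension obeys (\ref{def}) by covariance, and it is unique by Lemma \ref{finite}.

We collect these results, using the dimension formula
\[
\dim[l_1,l_2]=\tfrac16(2l_1+3)(2l_2+1)(l_1+l_2+2)(l_1-l_2+1).
\]

\begin{theorem}\label{main}
A connected open subset of (anti) de Sitter spacetime carries a non-trivial GEM system of squared mass $\mu$ if and only if $\mu=-n(n+1)\Lambda/3$ for an integer $n\ge0$. Every system extends uniquely to the whole spacetime. The space of all systems is $\cH^+\oplus\overline{\cH^+}$, where
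\begin{align}
\cH^+&\cong\bigoplus_{j\ge0}\ \bigoplus_{l=2}^{j+2}\ \bigoplus_{l'=l-1}^{l+1}[\,n+j+2,\,l'\,] &&(n\ge1),\\
\cH^+&\cong\bigoplus_{j\ge0}\Big(\bigoplus_{l=1}^{j+1}[\,j+1,\,l\,]\oplus\bigoplus_{l=3}^{j+1}[\,j+1,\,l\,]\Big) &&(n=0).
\end{align}
For $n\geq1$ it is spanned by the operators (\ref{general}), their conjugates and their images under isometries. The least order is $n+2$. The real systems of that order form a space of dimension $(n+2)(n+5)(2n+7)$ for $n\ge1$, and of dimension $20$ for $n=0$.
\end{theorem}

\section{Exact de Sitter Gravitoelectromagnetic Equations}

We now keep the sources. For $n\ge1$, let $E_{ij}=K_{izjz}$ be the rescaled tidal tensor and let $w^j$ be a constant vector. The potential (\ref{minimalv}), added to its counterpart of opposite chirality, is proportional to
\begin{equation}\label{minimal}
A_i=Z_nV_i,\qquad A_z=0,\qquad V_i=E_{ij}w^j .
\end{equation}

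This has a manifestly global form. The functions $\vartheta=1/z$ and $\vartheta'=w_iy^i/z$ are linear in the embedding coordinates of the hyperboloid, so they are smooth everywhere. Moving indices with $g$, we have $\nabla\vartheta=\lambda\partial_z$, and (\ref{minimal}) becomes
\begin{equation}
\begin{split}
A&=\big(\lambda^{-1}\Lie_{\nabla\vartheta}-n\vartheta\big)\cdots\big(\lambda^{-1}\Lie_{\nabla\vartheta}-\vartheta\big)V,\\
V_a&=\lambda^{-2}\,W_{abcd}\nabla^b\vartheta\,\nabla^c\vartheta'\,\nabla^d\vartheta .
\end{split}
\end{equation}

In the chart, $L_nZ_n=Z_n\Box$ gives $\partial^bF_{ba}=\mu A_a/(\lambda z^2)+J_a$, with
\begin{equation}
J_z=-\partial_zZ_n\partial^jV_j,\qquad J_i=Z_n\big(\Box V_i-\partial_i\partial^jV_j\big).
\end{equation}
This current is a local expression in $T_{ab}$. Indeed, (\ref{cotton}) and its Hodge dual give
\begin{align*}
\partial^iE_{ij}&=s_{zjz},\\
\Box E_{ij}&=\partial_is_{zjz}+\partial_js_{ziz}-\partial_z(s_{ijz}+s_{jiz})+\partial^cs_{icj}-\gamma_{ij}\,\partial^cs_{zcz}.
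\end{align*}

For $\Lambda>0$, $z$ is conformal time and $a^2=1/(\lambda z^2)$ is the squared scale factor. Put $\varphi=-A_z$, $\vec g=-\nabla\varphi-\partial_z\vec A$ and $\vec B=\nabla\times\vec A$. Every system with $n\ge1$, with its own current $J$, then obeys
\begin{align}
\nabla\cdot\vec g&=\frac{n(n+1)}{3}\Lambda a^2\varphi+J_z,\label{v1}\\
\nabla\cdot\vec B&=0,\\
\nabla\times\vec g&=-\partial_z\vec B,\\
\nabla\times\vec B&=\partial_z\vec g+\frac{n(n+1)}{3}\Lambda a^2\vec A-\vec J.\label{v4}
\end{align}
These equations hold at every point and in every gauge, for any time dependence of the sources.

For $n=0$ the source can be taken to be the mass current itself. This case is known in substance \cite{Penrose,Jezierski,AT1}, and we include it to fix the sign of the force. Indices are now moved with $g$. Let $\cR_{abcd}$ be the linearization of $R_{abcd}-\lambda(g_{ac}g_{bd}-g_{ad}g_{bc})$, and let $P$ be minus its double dual. Then
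\[
\nabla_{[e}\cR_{ab]cd}=0,\qquad \nabla^aP_{abcd}=0,\qquad g^{ac}P_{abcd}=-8\pi GT_{bd}.
\]
For a Killing vector $\xi$, the two-form $Y_{cd}=\nabla_c\xi_d/\lambda$ obeys $\nabla_eY_{cd}=g_{ed}\xi_c-g_{ec}\xi_d$. Define
\begin{equation}
F_{ab}=-\tfrac14\cR_{abcd}Y^{cd},\qquad H_{ab}=-\tfrac14P_{abcd}Y^{cd}.
\end{equation}
The identities above and $\cR_{[abc]d}=0$ give
\begin{equation}\label{massless}
dF=0,\qquad \nabla^aH_{ab}=-4\pi G\,T_{bc}\xi^c,
\end{equation}
while expanding $P$ gives
\[
H_{ab}=F_{ab}+4\pi G\big(Y_a{}^cT_{bc}-Y_b{}^cT_{ac}-\tfrac12TY_{ab}\big).
\]
These are Maxwell's equations in a polarized medium. The ten Killing vectors and the duality rotation account for the twenty real systems of order two.

For a point mass $M$ in static coordinates, with $\xi=\partial_t$, one has $Y_{rt}=r$ and $\cR_{rtrt}=-2GM/r^3$. Hence $F_{rt}=-GM/r^2$ for every $\Lambda$.

\section{Gravitoelectromagnetism in other Einstein spacetimes}

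Throughout this section $\mu=0$, and $\Lambda$ is arbitrary.

\subsection*{Second order, arbitrary background}

A real system is the sum of its anti-self-dual part $\phi_{AB}$ and the conjugate of that part, and $\phi_{AB}$ is a system by itself. At order two, $\sigma$ depends only on $\pi$, and $\tilde\sigma$ only on $\tilde\pi$. Conditions (\ref{alg}) become $\pi^A\sigma_{AB}=\pi^A\tilde\sigma_{AB}=0$. So $\tilde\sigma=0$ and $\sigma_{AB}=\pi_A\pi_B\kappa^{CD}\pi_C\pi_D$. Together with (\ref{transport}), this gives
\begin{equation}\label{killing}
\phi_{AB}\approx\psi_{ABCD}\kappa^{CD}+(Bh)_{AB},\qquad \nabla_{A'(A}\kappa_{BC)}=0,
\end{equation}
with $B$ of first order. The Killing spinor $\kappa$ determines the system, since systems of lower order are trivial. If $\kappa$ is not identically zero, its zero set has empty interior.

Next take $h=\Lie_\zeta g$ with $\zeta^a=X^a{}_bx^b$ in normal coordinates at $x_0$, where $X$ is any complex Lorentz generator. Both $h$ and $\nabla h$ vanish at $x_0$, and $\psi$ is there the infinitesimal rotation of $\Psi$ by $X$.

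Regard $\kappa$ and the relevant half of $X$ as vectors in $\mathbb C^3$, and $\Psi$ as a symmetric trace-free matrix. Gauge invariance then says
\[
X\times\Psi\kappa=\Psi(X\times\kappa)\qquad\text{for all }X .
\]
Suppose $\kappa(x_0)\ne0$. Taking $X=\kappa$ gives $\Psi\kappa=c\kappa$. Then $\Psi-c$ vanishes on $\kappa^\perp$, so by symmetry $\Psi=c+b\,\kappa\otimes\kappa$. The relation $\Psi\kappa=c\kappa$ gives $b\,\kappa\cdot\kappa=0$, and the trace gives $c=0$. So either $\Psi=0$, or $\kappa_{AB}=o_Ao_B$ and $\Psi_{ABCD}=b\,o_Ao_Bo_Co_D$. In all cases
\begin{equation}\label{obstruction}
\Psi_{ABCD}\kappa^{DE}=0 .
\end{equation}

Conversely, let $\kappa$ be a non-zero Killing spinor obeying (\ref{obstruction}). Where $\Psi$ and $\kappa$ are both non-zero they have the form just found, so $\Psi_{ABCD}\nabla_e\kappa^{CD}=0$. By continuity this holds everywhere.

Let $e^a$ be an orthonormal coframe, with connection $\Gamma$, covariant exterior derivative $D$ and curvature forms $R^{ab}$. Put $\Theta^{ab}=R^{ab}-\lambda e^a\wedge e^b$, and let $Y_{ab}=\kappa_{AB}\epsilon_{A'B'}$. On the background,
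\begin{equation}\label{three}
Y_{ab}\Theta^{ab}=0,\qquad \nabla_cY_{ab}\,\Theta^{ab}=0,\qquad Y_{ab}[X,\Theta]^{ab}=0
\end{equation}
for every Lorentz generator $X$. Define $F=Y_{ab}\,\delta\Theta^{ab}$, with $\delta e^a=\frac12h^a{}_be^b$. For a pure gauge perturbation, $\delta\Theta=D(i_\zeta\Theta)+[X,\Theta]$ for some $X$, and (\ref{three}) gives $F=0$. In general,
\[
\delta\Theta^{ab}\approx\tfrac12\,\delta C^{ab}{}_{cd}\,e^c\wedge e^d+C^{ab}{}_{cd}\,\delta e^c\wedge e^d,
\]
where $\delta C$ is the variation of the frame components of the Weyl tensor. Let $\psi'$ be its anti-self-dual part, which differs from $\psi$ by terms algebraic in $h$.

By (\ref{three}), $F$ is anti-self-dual up to $\approx$, with spinor proportional to $\psi'_{ABCD}\kappa^{CD}$. The Bianchi identity $D\delta\Theta=-[\delta\Gamma,\Theta]$ and (\ref{three}) show that $dF$ is, up to $\approx$, dual to a multiple of $\psi'_{ABCD}\nabla^{AA'}\kappa^{CD}$. This vanishes by the Killing spinor equation. So $F$ is a GEM system with symbol proportional to $\kappa$.

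It remains to identify the geometry near a point where $\Psi\ne0$ and $\kappa\ne0$. Any other solution of (\ref{obstruction}) is a multiple of $\kappa$ there, and the Killing spinor equation makes the factor constant. For $\kappa=oo$ that equation reduces to the twistor equation $\nabla_{A'(A}o_{B)}=0$. In the conventions of \cite[ch.~6]{PR}, its prolongation in an Einstein spacetime is
\[
\nabla_{AA'}o_B=-i\epsilon_{AB}\eta_{A'},\qquad \nabla_{AA'}\eta_{B'}=-\frac{i\Lambda}{6}\epsilon_{A'B'}o_A .
\]
Thus $\bar\eta_A$ also solves the twistor equation. Every solution is annihilated by $\Psi$, so it is a multiple of $o_A$, and the factor is again constant. Substituting $\eta_{A'}=c\,\bar o_{A'}$ gives
\begin{equation}
|c|^2=-\Lambda/6 .
\end{equation}

So $\Lambda\le0$. If $\Lambda=0$, then $o_A$ is parallel and the metric is a pp-wave. If $\Lambda<0$, then $o^A\bar o^{A'}$ is a null Killing vector without twist. A twistor spinor with such a current makes the metric locally conformal to a pp-wave \cite{Lewandowski,BaumLeitner}. The Einstein metrics of this kind with $\Lambda<0$ are the Siklos waves \cite{Siklos}. Conversely, pp-waves and Siklos waves carry a twistor spinor, because the twistor equation is conformally invariant. Its square obeys (\ref{killing}) and (\ref{obstruction}).

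\begin{theorem}\label{backgrounds}
On a connected four-dimensional Einstein spacetime, the real massless GEM systems of order at most two correspond one to one to the Killing spinors with $\Psi_{ABCD}\kappa^{DE}=0$. Locally they form a space of dimension $20$ in constant curvature, and of dimension $2$ on a pp-wave or Siklos wave with non-zero Weyl tensor. If a non-trivial one exists, the metric is locally of one of these kinds on a dense open set. In particular, for $\Lambda>0$ it is locally de Sitter.
\end{theorem}

\subsection*{Arbitrary order, black hole background}

Consider a static region of the Schwarzschild--(anti) de Sitter metric, with
\[
f=1-\frac{2M}{r}-\lambda r^2,\qquad M>0,
\]
where $G$ is absorbed in $M$. Let $x$ be the tortoise coordinate, $dx=dr/f$, and let a prime denote $d/dx$. We use three known facts.

\begin{enumerate}
\item[(i)] For a source-free Maxwell field, $r^2F_{tr}$ and $r^2({*F})_{tr}$ obey
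\[
(-\partial_t^2+\partial_x^2+fr^{-2}\Delta_{S^2})\chi=0 .
\]

\item[(ii)] Each harmonic $l\ge2$ of a vacuum perturbation is, up to gauge, a sum of an odd and an even part. Each part is a $t$-independent differential operator applied to a solution of $(-\partial_t^2+\partial_x^2-U)u=0$ \cite[\S\S3--5]{KI}. The Regge--Wheeler and Zerilli potentials $U$ are rational in $r$ and regular for $r>0$. As $r\to0$ they behave as $-6Mf/r^3$ and $2Mf/r^3$, respectively.

\item[(iii)] Let $o_A$ and $\iota_A$ be the principal spinors. A solution $\Phi$ of the appropriate Teukolsky equation, of spin weight $\pm2$, generates a vacuum perturbation \cite{Wald,Araneda}. The generating operator commutes with rotations, and its principal part is $o_Ao_Bo^Co^D\nabla_{C(A'}\nabla_{B')D}\Phi$.
\end{enumerate}

Suppose that $\cH_N(0)\ne0$ on a small coordinate box. By Lemma \ref{finite} it contains a non-trivial system $\cD$ with $\Lie_{\partial_t}\cD=-i\nu\cD$ for some $\nu\in\mathbb C$, and $\cD$ lies in a finite-dimensional representation of the rotations.

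Let $\chi$ be either scalar of (i), computed from $\cD h$, with $h$ one of the modes of (ii). Then $\chi$ also lies in a finite-dimensional representation of the rotations. It is therefore a finite sum of spherical harmonics, of bounded degrees $l'$. Their coefficients are found by evaluating $\chi$ at finitely many angles, so they are differential expressions in $u$.

We remove higher $x$-derivatives with the equation for $u$, and take $u\propto e^{-i\omega t}$. The radial part of each coefficient is then $Pu+Qu'$, where $P$ and $Q$ are polynomials in $\omega$ whose coefficients are smooth in $x$. This expression has frequency $\omega+\nu$. So it maps
\[
u''=(U-\omega^2)u\qquad\text{to}\qquad \chi''=\big(U_1-(\omega+\nu)^2\big)\chi,
\]
where $U_1=f\,l'(l'+1)/r^2$. With $S=U-U_1+\nu^2$, this means
\begin{equation}\label{PQ}
\begin{split}
2P'+Q''+(S+2\nu\omega)Q&=0,\\
P''+2(U-\omega^2)Q'+U'Q+(S+2\nu\omega)P&=0 .
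\end{split}
\end{equation}

We claim that $P=Q=0$. Otherwise write $P=\sum_{i\geq0}P_i\omega^{d-i}$ and $Q=\sum_{i\geq0}Q_i\omega^{d-1-i}$, with $(P_0,Q_0)\ne0$. Then (\ref{PQ}) becomes
\begin{equation}\label{rec}
\begin{split}
2P_i'+2\nu Q_i&=-Q_{i-1}''-SQ_{i-1},\\
2Q_i'-2\nu P_i&=P_{i-1}''+SP_{i-1}+2UQ_{i-2}'+U'Q_{i-2}.
\end{split}
\end{equation}
By induction, all $P_i$ and $Q_i$ are analytic. They continue to a neighbourhood of $r=0$ along a complex path that avoids the zeros of $f$ and the poles of $U$. There they are polynomials in $\log r$ with meromorphic coefficients.

Choose $x=-r^2/(4M)+O(r^3)$. Then
\[
U=\frac{\alpha^2-\frac14}{x^2}\big(1+O(r)\big),\qquad U_1=O(r^{-3}),
\]
with $\alpha=1$ for odd modes and $\alpha=0$ for even modes. The pair $(P_0,Q_0)$ solves a linear system with constant coefficients, so it has a non-zero value $(p_0,q_0)$ at $x=0$. Integrating (\ref{rec}) inductively gives
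\[
(P_i,Q_i)=(p_i,q_i)\,x^{-i}+O\big(r^{1-2i}|\log r|^{e_i}\big)
\]
for some constants $p_i$, $q_i$, $e_i$. These expansions may be differentiated.

Now replace $(x,\omega)$ by $(\varepsilon x,\omega/\varepsilon)$ in (\ref{PQ}) and let $\varepsilon\to0$. We find that
\[
\hat P=\sum_i p_i\,x^{-i}\omega^{d-i},\qquad \hat Q=\sum_i q_i\,x^{-i}\omega^{d-1-i}
\]
solve (\ref{PQ}) with $\nu=0$, $U_1=0$ and $U=(\alpha^2-\frac14)/x^2$. These functions are single valued in $x$. So $u\mapsto\hat Pu+\hat Qu'$ commutes with the monodromy $\mathcal M$ around $x=0$.

For $\omega\neq0$, the domain of this map consists of $\sqrt x$ times Bessel functions of integer order, on which $(\mathcal M+1)^2=0$. Its image consists of combinations of $e^{\pm i\omega x}$, on which $\mathcal M=1$. The map is therefore zero. This contradicts $(p_0,q_0)\ne0$ and proves the claim.

It follows that $F_{tr}=({*F})_{tr}=0$ for every smooth vacuum perturbation on a spherical shell that contains only harmonics $l\ge2$. This includes the perturbations of (iii) and their conjugates.

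Take for $\Phi$ an exact solution of geometric optics type on a small globally hyperbolic shell, with a real non-radial null covector $p$ at $x_0$. To leading order in the frequency, $h$ is then a plane wave of one chirality, with amplitude proportional to $(o^A\pi_A)^4\neq0$. Its conjugate has the other chirality. Hence the $tr$ components of $\sigma$, of $\tilde\sigma$ and of their duals vanish at $p$.

By (\ref{alg}), the chiral parts of $\sigma$ and $\tilde\sigma$ are scalar multiples of $\pi_A\pi_B$ and $\tilde\pi_{A'}\tilde\pi_{B'}$. The $tr$ components of these two forms are proportional to $(o^A\pi_A)(\iota^B\pi_B)\ne0$ and its conjugate. So the symbol vanishes for all real non-radial null $p$, and hence identically. This is impossible for a non-trivial system.

\begin{theorem}\label{bh}
For $M>0$ and any $\Lambda$, no open subset of a static region of Schwarzschild--(anti) de Sitter spacetime carries a non-trivial massless GEM system of any order.
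\end{theorem}

\section{Discussion and Conclusions}

Equations (\ref{v1})--(\ref{v4}) are the exact counterpart of the pointwise equations of \cite{deMatos}. That paper's wave equation corresponds to $\mu=-2\Lambda/3$, while its vector equations are printed with the sign of $\mu=+2\Lambda/3$. Theorem \ref{main} excludes the second value. The first is the case $n=1$. It needs three derivatives of the metric, and it is realized by a space of $162$ real potentials of that order.

The argument of section 4 also applies to scalars. For $\phi=z\chi$, the equation $\nabla^a\nabla_a\phi=\mu\phi$ becomes $L_n\chi=0$ with $\mu=\lambda(2-n(n+1))$. Gauge invariant scalars therefore exist exactly for integer $n\geq0$. The scalar squared mass $-4\Lambda/3$ of \cite{deMatos} is the case $n=2$.

These masses belong to the chosen variables, and the graviton itself remains massless. For a point mass in de Sitter spacetime, $E_{ij}$ is proportional to $\partial_i\partial_j|y|^{-1}$. The potential (\ref{minimal}) is then proportional to $z^{-n}w^j\partial_i\partial_j|y|^{-1}$, with no Yukawa screening. The characteristics of all our equations are the light cones of $g$, and (\ref{massless}) is attractive. Neither the reduced propagation speed nor the repulsion suggested in \cite{deMatos} appears.

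The massless fields of least order go back to Penrose's spin lowering \cite{PR,Penrose}. They have been developed as Maxwell fields in \cite{Jezierski} and as conserved charges in \cite{AT1}; see \cite{Kido} for a recent treatment in terms of higher-form symmetries. Massive examples can be anticipated by composing spin lowering with the ladder operators of \cite{CHK,CostaHansen,LSS}, to which $Z_n$ is closely related. For $n\ge2$ the masses (\ref{spectrum}) are those of the shift symmetric vector fields of \cite{BHJR}. What Theorem \ref{main} adds is that no other mass is possible, together with the least order and the complete list of operators.

It was known that the standard spin lowering and curvature flux formulas fail on general curved backgrounds \cite{AA,AT2}, and that parallel spinors give special structure to perturbations of pp-waves \cite{Araneda2}. Theorem \ref{backgrounds} treats every second order operator and identifies all the exceptions.

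The closest result to Theorem \ref{bh} is Khavkine's \cite{Khavkine}. It excludes maps with rational coefficients between separated Regge--Wheeler equations of different spin, for $\Lambda=0$. We treat spacetime operators, which are polynomial in the frequency, but we allow smooth coefficients, any $\Lambda$, and changes of frequency and multipole. The reduction to Bessel functions at $r=0$ is borrowed from the monodromy method of \cite{MN}.

All our results concern linearized gravity in four dimensions. Away from constant curvature we have not treated $\mu\neq0$, and at orders above two we have treated only the spherical black hole. In particular, the higher order problem for Kerr--(anti) de Sitter spacetime is not settled here.

\end{document}
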